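\documentclass[12pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm,paralist,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\etal}{\textit{et~al.}}

\begin{document}

\title{A Short Proof that Randomly Weighted Multiplicative\\
   Voronoi Diagrams Have Near Linear Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
    Har-Peled and Raichel proved that if $n$ disjoint sites in the
    plane receive random weights, then their multiplicative Voronoi
    diagram has near linear expected complexity. We give a short proof
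    of their theorem, based on the triangle inequality and the
    sparsity of planar graphs. It yields the bound $O(n\log^2 n)$ for
    points, segments, convex sets, and all the other sites their
    theorem covers. With one classical fact about arrangements, the
    bound improves to $O(n\log n)$ for points, and to nearly that in
    general. We also show that the union of $n$ randomly expanded
    disjoint convex sets of constant complexity has expected
    complexity $O(n\log n)$.
\end{abstract}

\section{Introduction}

In a \emph{multiplicative Voronoi diagram} every site has a positive
weight, and a point of the plane belongs to the site that minimizes
weight times distance. A cell of this diagram can break into many
pieces, and $n$ point sites can generate a diagram of complexity
$\Theta(n^2)$ \cite{ae84}. This paper concerns the case where the
sites are placed by an adversary but the weights are random.

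\paragraph{Random weights.}
Agarwal \etal~\cite{ahks14} studied a level set of such a diagram,
namely the union of disjoint convex sets that are expanded by random
radii. They bounded its expected complexity by $O(n\log n)$ for
segments and by $O(n^{1+\varepsilon})$ for convex sets of constant
complexity, and they asked about the whole diagram. Har-Peled and
Raichel \cite[Theorem~5.1]{hr15} answered this question. For a broad
class of sites with independent, identically distributed weights, they
proved that the expected complexity is
\begin{equation}\label{eq:hr}
    O\bigl(\lambda_\tau(n)\, g(\log n)\bigr).
\end{equation}
Here $g(m)$ is the worst case complexity of a multiplicative diagram
of $m$ sites, $\tau$ is a constant, and $\lambda_\tau(n)$ is the
(nearly linear) maximum length of a Davenport--Schinzel sequence of
order $\tau$ on $n$ symbols. They deduced the bounds $O(n\log^2 n)$
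for points and $O(n\log^{2+\varepsilon} n)$ for segments and convex
sets.

\paragraph{The earlier proof.}
The proof in \cite{hr15} inserts the sites by increasing weight, and
overlays the unweighted cells that they have when inserted. A Chernoff
bound and a union bound show that only $O(\log n)$ sites, called
candidates, matter in each face of the overlay. The size of the
overlay is bounded by extending a theorem of Kaplan
\etal~\cite{krs11}, using Davenport--Schinzel sequences and the
Clarkson--Shor technique \cite{cs89}. A second application of that
technique, to a vertical decomposition, gives \eqref{eq:hr}. The
applications also need a worst case bound on $g$ \cite{ae84,s94}.

\paragraph{Later work.}
Chang \etal~\cite{chr16} extended the candidate method to sites with
several attributes, and Held and de Lorenzo \cite{hl20} built a
practical algorithm on it. Fan and Raichel \cite{fr20} obtained linear
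bounds for points when the weights come from a set of constant size,
and when the locations are random. For arbitrary locations and
distributions, we know of no other proof of \eqref{eq:hr}, and of no
better bound.

\subsection*{Our Results.}

We prove that the expected complexity is $O(n\log^2 n)$ for every
family of sites covered by \cite{hr15} (Theorem~\ref{thm:simple}).
Since $g(m)=\Omega(m^2)$ already for points, this implies
\eqref{eq:hr}, as well as the bounds for points, segments and convex
sets quoted above. The only outside fact used in the proof is Euler's
formula. It needs no overlay, vertical decomposition, tail estimate,
moment bound, or bound on $g$.

Replacing the last step by the classical bound on a single face of an
arrangement gives $O(\lambda_\tau(n)\log n)$ in general, and
$O(n\log n)$ for points (Theorem~\ref{thm:sharp}). This version
implies \eqref{eq:hr} even if $g$ is measured over a restricted family
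of sites for which it is subquadratic. Finally, the same lemmas bound
the union of randomly expanded convex sets by $O(n\log n)$
(Theorem~\ref{thm:union}).

\paragraph{Outline of technique.}
Instead of subdividing the plane, we count the pairs and triples of
sites that can meet in the diagram. Let $s_1,\dots,s_n$ be the sites
in order of increasing weight.
\begin{compactenum}[\;\;(A)]
    \item \textbf{Links.} If the weighted cells of $s_j$ and $s_i$
    touch, where $j<i$, then these two sites are neighbors in the
    \emph{unweighted} diagram of $\{s_1,\dots,s_j,s_i\}$. We call such
    a pair of neighbors a link.

    \item \textbf{Links are rare.} The two sites form a random pair in
    a planar graph with $j+1$ vertices, so they are linked with
    probability at most $6/j$.

    \item \textbf{So are triangles.} A vertex of the weighted diagram
    requires three pairwise linked sites. Using planarity once more,
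    the sites of ranks $j<k<i$ are pairwise linked with probability at
    most $60/(j(k-j))$. These bounds sum to $O(n\log^2 n)$.
\end{compactenum}

\smallskip
Several of these ingredients are borrowed. Sorting by weight, and the
fact that a site can win at a point only if no lighter site is nearer,
come from \cite{hr15}. Agarwal \etal~\cite{ahks14} already treat the
sites of largest radii as a random sample, and equalize their radii to
get a structure of linear size. Step (B) is backward analysis
\cite{s93}, and is essentially the usual count of conflicts in a
randomized incremental construction \cite{cs89,gks92}. Counting
triangles by means of a sparse orientation is a standard device
\cite{cn85,ce91}. What is new, as far as we know, is the reduction in
(A) and the estimate in (C).

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the model and proves two standard facts
about Voronoi cells. Section~\ref{sec:main} proves the $O(n\log^2 n)$
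bound. Section~\ref{sec:face} gives the alternative last step, and
Section~\ref{sec:result} states the sharper bound and the
applications.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Notation.}
Throughout, $S$ is a set of $n\ge 2$ \emph{sites}, which are pairwise
disjoint, nonempty, compact, connected subsets of the plane. We write
$d(x,s)=\min_{p\in s}\|x-p\|$ and $H_n=\sum_{j=1}^n 1/j=O(\log n)$.

\subsection{Weighted diagrams}

A site $s$ of weight $\omega_s>0$ defines the function
$f_s(x)=\omega_s\,d(x,s)$. For $R\subseteq S$, a site is \emph{best}
in $R$ at $x$ if it minimizes $f_s(x)$ over $s\in R$. It is
\emph{nearest} in $R$ to $x$ if it minimizes $d(x,s)$. Ties are
allowed in both cases, and $R=S$ unless stated otherwise. The
\emph{bisector} of two sites is $\beta(s,t)=\{x \mid f_s(x)=f_t(x)\}$.

\begin{remark}\label{rem:assume}
    We assume that there are constants $c$ and $\psi$ such that the
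    following hold for all positive weights.
    \begin{compactenum}[\qquad(A)]
        \item Each bisector consists of at most $c$ simple arcs (say,
        its $x$-monotone pieces), which meet only at endpoints. An arc
        may be unbounded or a single point.
        \item For distinct sites $s,t,u$, the bisectors $\beta(s,t)$
        and $\beta(s,u)$ share at most $\psi$ points.
        \item No point has the same unweighted distance to four sites.
    \end{compactenum}
    These are the constant complexity and general position conditions
    of \cite[Section~2]{hr15}. The other conditions imposed there are
    not needed. Any number of sites may be best at one point.
\end{remark}

The points with two or more best sites form a plane graph, the
\emph{multiplicative Voronoi diagram} $\W(S)$. Its \emph{vertices} are
the points with three or more best sites, together with the endpoints
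of arcs of $\beta(s,t)$ at which $s$ and $t$ are best. Its
\emph{edges} are the open arcs that remain. Its \emph{complexity} is
the total number of vertices, edges and faces. By Euler's formula the
number of faces is at most the number of edges plus one, so we only
count vertices and edges.

The next lemma says that walking toward a site preserves its lead over
every site that is no heavier.

\begin{lemma}\label{lem:walk}
    Let $s,t$ be distinct sites with $\omega_t\le\omega_s$, and
    suppose that $f_s(x)\le f_t(x)$. Let $p$ be a point of $s$ closest
    to $x$. Then $f_s(y)<f_t(y)$ for every point $y\ne x$ of the
    segment $xp$.
\end{lemma}
\begin{proof}
    Let $q$ be a point of $t$ closest to $y$. Since
    $\omega_t\|x-q\|\ge f_t(x)\ge f_s(x)=\omega_s\|x-p\|$, we have
    \[
        f_t(y)\ \ge\ \omega_t\|x-q\|-\omega_t\|x-y\|
        \ \ge\ \omega_s\|x-p\|-\omega_s\|x-y\|
        \ =\ \omega_s\|y-p\|\ \ge\ f_s(y).
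    \]
    Equality throughout would force $\omega_t=\omega_s$ and
    $\|x-q\|=\|x-p\|$, with $y$ on the segment $xq$. Then $q=p$, which
    is impossible as the sites are disjoint.
\end{proof}

\subsection{Delaunay graphs}

For $R\subseteq S$, the \emph{Delaunay graph} $\D(R)$ has vertex set
$R$. Two sites are adjacent if both are nearest in $R$ to some point,
called a \emph{witness}. This graph does not depend on the weights.
The following is well known, and we include a proof for our class of
sites.

\begin{lemma}\label{lem:planar}
    The graph $\D(R)$ is planar. In particular, it has at most $3|R|$
    edges, and they can be oriented so that every out-degree is at
    most $5$.
\end{lemma}
\begin{proof}
    Let $U_s\supseteq s$ be the open set of points whose only nearest
    site in $R$ is $s$. These sets are pairwise disjoint. By
    Lemma~\ref{lem:walk} with unit weights, if $s$ is nearest to $x$
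    then a segment leads from $x$ to $s$ within $U_s\cup\{x\}$. In
    particular, $U_s$ is connected.

    Pick a witness for each edge. For each $s$, join the chosen
    witnesses to which $s$ is nearest by a tree that otherwise lies in
    $U_s$. Contracting the part of each tree inside $U_s$ gives a
    planar graph on the sites and the witnesses. By
    Remark~\ref{rem:assume}(C), each witness has two or three
    neighbors. Replacing it by an edge or a triangle on its neighbors
    preserves planarity, and the result is $\D(R)$.

    To orient the edges, repeatedly delete a vertex of degree at most
    $5$, and direct its remaining edges away from it.
\end{proof}

\subsection{Random weights}

The weights are drawn independently from one arbitrary distribution on
the positive reals. We name the sites $s_1,\dots,s_n$ so that their
weights satisfy $\omega_1\le\dots\le\omega_n$, breaking ties uniformly
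at random. By symmetry, $\langle s_1,\dots,s_n\rangle$ is a uniformly
random permutation of $S$, and this is all that we use about the
weights. We write $f_i=f_{s_i}$ and $S_j=\{s_1,\dots,s_j\}$.

\section{Bounding the complexity by counting links}
\label{sec:main}

\subsection{Links}

\begin{defn}
    For $j<i$, the pair $(j,i)$ is a \emph{link} if $s_j$ and $s_i$
    are adjacent in $\D(S_j\cup\{s_i\})$. A triple $j<k<i$ is a
    \emph{triangle} if $(j,k)$, $(j,i)$ and $(k,i)$ are all links.
\end{defn}

\begin{lemma}\label{lem:link}
    Let $j<i$. If $s_j$ and $s_i$ are both best in $S_j\cup\{s_i\}$ at
    some point $x$, then $(j,i)$ is a link. In particular, the sites
    that are best in $S$ at any given point are pairwise linked.
\end{lemma}
\begin{proof}
    For $k<j$ we have $f_k(x)\ge f_j(x)$ and $\omega_k\le\omega_j$, so
    $d(x,s_k)\ge d(x,s_j)$. That is, $s_j$ is nearest in $S_j$ to $x$.
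    Similarly, $f_i(x)=f_j(x)$ and $\omega_i\ge\omega_j$ give
    $d(x,s_i)\le d(x,s_j)$.

    Move a point $y$ straight from $x$ to a closest point of $s_j$. By
    Lemma~\ref{lem:walk} with unit weights, $s_j$ remains nearest in
    $S_j$ to $y$. The difference $d(y,s_i)-d(y,s_j)$ is at most zero
    at the start and positive at the end, so it vanishes somewhere.
    There $y$ is a witness for the edge $s_js_i$ of
    $\D(S_j\cup\{s_i\})$.
\end{proof}

\subsection{Counting links and triangles}

\begin{lemma}\label{lem:pairs}
    A fixed pair $j<i$ is a link with probability at most $6/j$. Hence
    the expected number of links is at most $6nH_n$.
\end{lemma}
\begin{proof}
    Condition on the set $R=S_j\cup\{s_i\}$. Then $\{s_j,s_i\}$ is
    uniform among the $\binom{j+1}{2}$ pairs in $R$, and by
    Lemma~\ref{lem:planar} at most $3(j+1)$ of these pairs are edges
    of $\D(R)$. The ratio is $6/j$. Now sum over $j$ and $i$.
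\end{proof}

\begin{lemma}\label{lem:triples}
    A fixed triple $j<k<i$ is a triangle with probability at most
    $60/(j(k-j))$. Hence the expected number of triangles is at most
    $60nH_n^2$.
\end{lemma}
\begin{proof}
    For every subset of $S$, fix in advance an orientation of its
    Delaunay graph as in Lemma~\ref{lem:planar}. Let
    $R=S_k\cup\{s_i\}$. If the triple is a triangle then $s_ks_i$ is
    an edge of $\D(R)$, so one of the following events occurs.
    \begin{compactenum}[\qquad(i)]
        \item $(j,i)$ is a link, and $s_i\to s_k$ in $\D(R)$.
        \item $(j,k)$ is a link, and $s_k\to s_i$ in $\D(R)$.
    \end{compactenum}
    Swapping the sites in positions $k$ and $i$ preserves $R$ and
    exchanges the two events, so they are equally likely.

    To bound the probability of (i), reveal $s_1,\dots,s_j$, the site
    $s_i$, and the set $R$. This decides whether $(j,i)$ is a link,
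    which happens with probability at most $6/j$. It leaves $s_k$
    uniform among the $k-j$ sites of $R\setminus(S_j\cup\{s_i\})$, and
    at most $5$ of them are out-neighbors of $s_i$. So (i) has
    probability at most $\frac{6}{j}\cdot\frac{5}{k-j}$, which proves
    the first claim. For the second, sum over $j$, $k-j$ and $i$, each
    of which lies between $1$ and $n$.
\end{proof}

\begin{theorem}\label{thm:simple}
    Let $S$ be a set of $n$ sites satisfying Remark~\ref{rem:assume},
    with weights drawn independently from a common distribution. The
    expected complexity of $\W(S)$ is $O(n\log^2 n)$.
\end{theorem}
\begin{proof}
    Suppose there are $L$ links and $T$ triangles. By
    Lemma~\ref{lem:link}, a point with three best sites is a point
    where the three sites of some triangle tie, and each triangle has
    at most $\psi$ such points. Every other vertex is an endpoint of
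    an arc in the bisector of a link. So there are at most
    $\psi T+2cL$ vertices.

    Every edge also lies on the bisector of a link. If this link
    belongs to $t$ triangles, then there are at most $\psi t$ points
    where its two sites and a third one are best. These points cut the
    arcs of the bisector into at most $c(1+\psi t)$ pieces, and each
    edge of the link is one of the pieces. So there are at most
    $c(L+3\psi T)$ edges.

    The complexity is thus $O(L+T)$, and Lemmas~\ref{lem:pairs}
    and~\ref{lem:triples} complete the proof.
\end{proof}

\section{The cell of the heaviest site}
\label{sec:face}

We can save a logarithmic factor by charging the diagram to links
alone. This section replaces Lemma~\ref{lem:triples} by the following
classical result; see also \cite[Chapter~5]{sa95} and \cite{ad11}.

\begin{theorem}[Single face, \cite{gss89}]\label{thm:face}
    For every $\psi$ there is a constant $\tau$ with the following
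    property. In an arrangement of $m$ simple arcs in the plane,
    possibly unbounded, any two of which share at most $\psi$ points,
    the boundary of any one face has $O(\lambda_\tau(m))$ vertices and
    edges.\footnote{The usual statement assumes general position and
       has $\tau=\psi+2$. A local perturbation removes degeneracies
       without reducing the complexity of the face, and increases
       $\psi$ by at most a constant factor.}
\end{theorem}

For $i\ge 2$, let $m_i$ be the number of links $(j,i)$ with $j<i$, and
let $\A_i$ be the arrangement of the at most $cm_i$ arcs forming their
bisectors. Let
\[
    F_i=\{x \mid f_i(x)<f_j(x)\text{ for all } j<i\}
\]
be the open weighted cell of $s_i$ in $S_i$, where it is a heaviest
site. Let $|F_i|$ be the number of vertices and edges of $\A_i$ on
$\partial F_i$.

\begin{lemma}\label{lem:oneface}
    The set $F_i$ is a single face of $\A_i$. Its boundary consists of
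    the points where $s_i$ and some other site are both best in $S_i$.
\end{lemma}
\begin{proof}
    By Lemma~\ref{lem:walk}, if $s_i$ is best in $S_i$ at $x$, then a
    segment leads from $x$ to $s_i$ within $F_i\cup\{x\}$. This gives
    the description of $\partial F_i$. As $s_i\subseteq F_i$ is
    connected, it also shows that $F_i$ is connected. The open set
    $F_i$ avoids the arcs of $\A_i$, and by Lemma~\ref{lem:link} these
    arcs cover its boundary. Hence it is a face.
\end{proof}

\begin{lemma}\label{lem:charge}
    The complexity of $\W(S)$ is $O\bigl(\sum_{i=2}^n |F_i|\bigr)$.
\end{lemma}
\begin{proof}
    Let $v$ be a vertex of $\W(S)$, and let $s_i$ be the last of its
    best sites. By Lemmas~\ref{lem:link} and~\ref{lem:oneface}, $v$
    lies on $\partial F_i$, and either lies on two bisectors of $\A_i$
    or is an endpoint of one of its arcs. So $v$ is counted in
    $|F_i|$.

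    An edge $e$ of $\W(S)$ with best sites $s_j,s_i$, where $j<i$, is
    contained in an edge $e'$ of $F_i$. If $e=e'$ then $e$ is counted
    in $|F_i|$. Otherwise, charge $e$ to an endpoint $v$ of $e$ that
    is interior to $e'$. Along $e'$, the only best sites in $S_i$ are
    $s_j$ and $s_i$. They are therefore the first two best sites at
    the vertex $v$. Thus $v$ determines $e'$, and is charged at most
    twice.
\end{proof}

\section{The Sharper Bound and Applications}
\label{sec:result}

\subsection{The bound}

\begin{theorem}\label{thm:sharp}
    Under the hypotheses of Theorem~\ref{thm:simple}, the expected
    complexity of $\W(S)$ is $O(\lambda_\tau(n)\log n)$, where $\tau$
    depends only on $\psi$. If the sites are points, it is
    $O(n\log n)$.
\end{theorem}
\begin{proof}
    Lemma~\ref{lem:oneface} and Theorem~\ref{thm:face} give
    $|F_i|=O(\lambda_\tau(cm_i))=O(m_i\,\lambda_\tau(n)/n)$. Here we
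    used two standard facts: $\lambda_\tau(cm)=O(\lambda_\tau(m))$,
    and $\lambda_\tau(m)/m=O(\lambda_\tau(n)/n)$ for $m\le n$. By
    Lemma~\ref{lem:pairs} we have $\Ex[\sum_i m_i]\le 6nH_n$, and the
    first claim follows from Lemma~\ref{lem:charge}.

    For points it remains to show that $|F_i|=O(m_i)$. For $j<i$, the
    region $\{f_i<f_j\}$ is a disk or a halfplane. By
    Lemma~\ref{lem:oneface} and convexity, $F_i$ is the intersection
    of the $m_i$ such regions that come from links. Add them in order
    of increasing radius, halfplanes last. A new circle meets each
    earlier closed disk in at most one arc, which is shorter than a
    semicircle. So it meets their intersection in at most one arc.
    Likewise, a new line meets this convex set in an interval. Each
    step therefore creates $O(1)$ vertices and edges.
\end{proof}

Every site has a nonempty cell, so $g(m)\ge m$ over any family of
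sites. Hence Theorem~\ref{thm:sharp} implies \eqref{eq:hr} whichever
family is used to define $g$.

\begin{remark}\label{rem:perm}
    Theorems~\ref{thm:simple} and~\ref{thm:sharp} use only that the
    order of the sites is uniformly random. They therefore also hold
    when a fixed multiset of positive weights is assigned to the sites
    by a random permutation.
\end{remark}

\subsection{Applications}

\subsubsection{Segments and convex sets}

Disjoint convex sets of constant description complexity, in general
position, satisfy Remark~\ref{rem:assume}; see
\cite[Section~5.2]{hr15}. We get the following improvement on the
bound $O(n\log^{2+\varepsilon}n)$.

\begin{corollary}
    For $n$ such sets, and in particular for $n$ disjoint segments,
    the randomly weighted multiplicative Voronoi diagram has expected
    complexity $O(\lambda_\tau(n)\log n)$, for a constant $\tau$.
\end{corollary}

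\subsubsection{Unions of randomly expanded sets}

For a level set of the diagram, it is enough to count links.

\begin{theorem}\label{thm:union}
    Let $S$ be a set of $n$ disjoint compact convex sets of constant
    description complexity. Expand each $s\in S$ by a disk of radius
    $r_s>0$, where the radii are independent and identically
    distributed, or are a random permutation of a fixed multiset.
    Assume general position, so that Remark~\ref{rem:assume}(C) holds
    and the boundaries of two expanded sets meet $O(1)$ times. Then
    the union of the expanded sets has expected complexity
    $O(n\log n)$.
\end{theorem}
\begin{proof}
    Set $\omega_s=1/r_s$, so that the expanded set is $\{f_s\le 1\}$.
    Suppose the boundaries of two expanded sets meet at a point $x$ on
    the boundary of the union. Then their two functions equal $1$ at
    $x$, and all others are at least $1$. By Lemma~\ref{lem:link} the
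    two sites are linked. Each link accounts for $O(1)$ such points,
    and the individual sets have $O(n)$ vertices in total. Now apply
    Lemma~\ref{lem:pairs}.
\end{proof}

This extends the bound of Agarwal \etal~\cite{ahks14} for segments and
polygons to convex sets, for which the earlier bounds were
$O(n^{1+\varepsilon})$ \cite{ahks14} and $O(n\log^{2+\varepsilon}n)$
\cite{hr15}.

\section{Conclusions}

The near linear size of a randomly weighted multiplicative diagram
follows from the planarity of unweighted diagrams, applied to a prefix
of the sites together with one more site. For points, the worst case
expected complexity is now known to lie between $\Omega(n)$ and
$O(n\log n)$. Har-Peled and Raichel conjectured that it is
superlinear, and this remains open. Counting links cannot give a
better upper bound: Delaunay graphs are connected, so $(j,i)$ is a
link with probability at least $2/(j+1)$, and the expected number of
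links is always $\Theta(n\log n)$.

\begin{thebibliography}{AHKS14}

\bibitem[AD11]{ad11}
B.~Aronov and D.~Drusvyatskiy.
Complexity of a single face in an arrangement of $s$-intersecting
curves. arXiv:1108.4336, 2011.

\bibitem[AE84]{ae84}
F.~Aurenhammer and H.~Edelsbrunner.
An optimal algorithm for constructing the weighted Voronoi diagram in
the plane. \emph{Pattern Recognition}, 17(2):251--257, 1984.

\bibitem[AHKS14]{ahks14}
P.~K. Agarwal, S.~Har-Peled, H.~Kaplan, and M.~Sharir.
Union of random Minkowski sums and network vulnerability analysis.
\emph{Discrete Comput. Geom.}, 52(3):551--582, 2014.

\bibitem[CE91]{ce91}
M.~Chrobak and D.~Eppstein.
Planar orientations with low out-degree and compaction of adjacency
matrices. \emph{Theoret. Comput. Sci.}, 86(2):243--266, 1991.

\bibitem[CHR16]{chr16}
H.-C. Chang, S.~Har-Peled, and B.~Raichel.
From proximity to utility: A Voronoi partition of Pareto optima.
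\emph{Discrete Comput. Geom.}, 56, 2016. arXiv:1404.3403.

\bibitem[CN85]{cn85}
N.~Chiba and T.~Nishizeki.
Arboricity and subgraph listing algorithms.
\emph{SIAM J. Comput.}, 14(1):210--223, 1985.

\bibitem[CS89]{cs89}
K.~L. Clarkson and P.~W. Shor.
Applications of random sampling in computational geometry, II.
\emph{Discrete Comput. Geom.}, 4:387--421, 1989.

\bibitem[FR20]{fr20}
C.~Fan and B.~Raichel.
Linear expected complexity for directional and multiplicative Voronoi
diagrams. arXiv:2004.09385, 2020.

\bibitem[GKS92]{gks92}
L.~J. Guibas, D.~E. Knuth, and M.~Sharir.
Randomized incremental construction of Delaunay and Voronoi diagrams.
\emph{Algorithmica}, 7:381--413, 1992.

\bibitem[GSS89]{gss89}
L.~J. Guibas, M.~Sharir, and S.~Sifrony.
On the general motion-planning problem with two degrees of freedom.
\emph{Discrete Comput. Geom.}, 4:491--521, 1989.

\bibitem[HL20]{hl20}
M.~Held and S.~de~Lorenzo.
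An efficient, practical algorithm and implementation for computing
multiplicatively weighted Voronoi diagrams. arXiv:2006.14298, 2020.

\bibitem[HR15]{hr15}
S.~Har-Peled and B.~Raichel.
On the complexity of randomly weighted multiplicative Voronoi
diagrams. \emph{Discrete Comput. Geom.}, 53:547--568, 2015.
arXiv:1401.1477.

\bibitem[KRS11]{krs11}
H.~Kaplan, E.~Ramos, and M.~Sharir.
The overlay of minimization diagrams in a randomized incremental
construction. \emph{Discrete Comput. Geom.}, 45(3):371--382, 2011.

\bibitem[SA95]{sa95}
M.~Sharir and P.~K. Agarwal.
\emph{Davenport--Schinzel Sequences and Their Geometric Applications}.
Cambridge University Press, 1995.

\bibitem[Sei93]{s93}
R.~Seidel.
Backwards analysis of randomized geometric algorithms.
In \emph{New Trends in Discrete and Computational Geometry}, pages
37--67. Springer, 1993.

\bibitem[Sha94]{s94}
M.~Sharir.
Almost tight upper bounds for lower envelopes in higher dimensions.
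\emph{Discrete Comput. Geom.}, 12:327--345, 1994.

\end{thebibliography}

\end{document}
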